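# Kolmogorov's invariant torus theorem from one inequality between Lindstedt coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Kolmogorov's theorem on the persistence of an analytic quasiperiodic torus. We weight the $k$-th harmonic of the Hamiltonian by $z^{|k|}$ and solve the invariance equation exactly, as a formal series in $z$. The coefficients of orders $N$ to $2N-1$ follow from those of lower order with only two divisions by small denominators. This gives convergence at $z=1$. The proof needs no changes of variables, no estimates of quadratic remainders and no counting of small divisors, and it works under Bruno's condition. Herman's normal form follows as a corollary.

## 1. Statement and context

Let $\mathbb T^n=\mathbb R^n/2\pi\mathbb Z^n$, let $\langle\cdot\rangle$ be the mean over $\theta\in\mathbb T^n$, and put $|k|=\sum|k_j|$. Let $\mathcal H_s$ be the space of real analytic functions of $(\theta,r)$, periodic in $\theta$, that are holomorphic and bounded on $\{|\operatorname{Im}\theta_j|<s,\ |r_j|<s\}$. The supremum norm on this set is $|\cdot|_s$.

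Fix $\alpha\in\mathbb R^n$ with $k\cdot\alpha\ne0$ for all $k\in\mathbb Z^n\setminus\{0\}$, and put
$$D=\alpha\cdot\partial_\theta,\qquad \Omega(N)=\max\Big(1,\ \max_{0<|k|\le N}|k\cdot\alpha|^{-1}\Big).$$
We assume Bruno's condition
$$\sum_{j\ge0}2^{-j}\log\Omega(2^j)<\infty. \tag{B}$$
It holds for every Diophantine vector, that is, whenever $|k\cdot\alpha|\ge\gamma|k|^{-\tau}$ for all $k\neq0$.

**Theorem.** *Let $0<s'<s$. Let $H^0=c+\alpha\cdot r+O(r^2)$ belong to $\mathcal H_s$, and suppose that $A=\langle\partial_r^2H^0(\cdot,0)\rangle$ is invertible. There is $\varepsilon>0$ such that, for every $H\in\mathcal H_s$ with $|H-H^0|_s<\varepsilon$, the equations*
$$\alpha+Du=\partial_rH(\theta+u,v),\qquad Dv=-\partial_\theta H(\theta+u,v) \tag{1}$$
*have a solution $u,v:\mathbb T^n\to\mathbb R^n$ with $\langle u\rangle=0$, holomorphic and bounded for $|\operatorname{Im}\theta_j|<s'$. The map $W(\theta)=(\theta+u(\theta),v(\theta))$ embeds $\mathbb T^n$ as a Lagrangian graph. The solution depends analytically on $H$ and vanishes for $H=H^0$.*

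Equations (1) say that every curve $t\mapsto W(\theta+t\alpha)$ is an orbit of $H$. So $W(\mathbb T^n)$ is an $\alpha$-quasiperiodic invariant torus.

This contains Kolmogorov's theorem [K] as stated by Féjoz [F1, Theorem 1], with closeness measured in a fixed complex neighbourhood as in [F1, §3]. In particular, $H^0$ need not be close to integrable, and only its averaged Hessian has to be invertible. The weaker arithmetic condition of [F1, Appendix D] is also covered: it gives $\log\Omega(2^j)=O(2^j/j^2)$, and hence (B).

### Previous proofs

The classical proofs compose infinitely many canonical transformations [K, A, BGGS], or apply Newton's method to approximately invariant tori [SZ, LGJV]. Other iterative schemes converge slowly [Pö] or use rational approximations [BF]. Abstract versions of the iteration appear in [F1, GS]. The direct proofs for the perturbation series use trees and cancellations [E, CF], or track the accumulation of small divisors [GL1, GL2]. Alazard and Shao [AS] obtain tori of Sobolev regularity from a standard fixed point theorem, using paradifferential calculus. Analytic dependence on the perturbation [M] and the sufficiency of (B) [GL2, R] are known.

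The shortest proof I know is Féjoz's later one [F2], so I compare with it.

### What is new

The contribution is the proof. We estimate one exact formal solution instead of constructing a sequence of approximate analytic ones. This removes most of the analysis.

| Ingredient of [F2] | Here |
|---|---|
| Existence and bounds for flows on shrinking complex domains | Not needed |
| Small divisor lemma with loss of analytic width | The definition of $\Omega$ |
| Estimate of the quadratic remainder | Not needed: it vanishes modulo $z^{2N}$ |
| Fixed point theorem in a scale of Banach spaces | The scalar induction (7) |
| Convergence and inversion of an infinite composition | Not needed |

What remains is two algebraic lemmas and a geometric-series majorant, which combine into inequality (6). We never have to show that an error term is small, since a bound by a constant is enough. The whole proof is in §§2–4 and quotes nothing beyond Cauchy's inequalities and elementary calculus.

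Several ingredients are borrowed.

- Lemma 1 is the classical Lindstedt–Poincaré construction [P].
- Assigning high harmonics to high orders also goes back to Poincaré, and is used in the work of Giorgilli and Locatelli.
- Lemma 2 is the exact case of the reduction in [SZ, LGJV]. That reduction is used to double the order of Lindstedt series in [CCL, §10], and to obtain Gevrey bounds for dissipative systems in [BL].
- Doubling the order while shrinking a radius is the formal counterpart of Newton's method. It is Bruno's approach to linearization at a fixed point [Br]; see [Be].

To my knowledge, they have not previously been combined into a direct proof of Kolmogorov's theorem.

## 2. The formal torus

Write $P=H-H^0$, expand $H^0$ and $P$ in Fourier series, and set
$$h(z,\theta,r)=\sum_{k\in\mathbb Z^n}z^{|k|}\big(H^0_k(r)+zP_k(r)\big)e^{ik\cdot\theta},\qquad X=(h_r-\alpha,\,-h_\theta).$$
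At $z=1$ we have $h=H$. At $z=0$ we have $h=\langle H^0\rangle$, so that $X=(Ar+O(r^2),0)$.

Let $\mathcal R$ be the ring of formal series
$$f=\sum_{m\ge0}f_m(\theta)z^m=\sum_{|k|\le m}f_{m,k}\,z^me^{ik\cdot\theta},$$
in which **$f_m$ is a trigonometric polynomial of degree at most $m$**. We write $f_{<N}=\sum_{m<N}f_mz^m$. A prime denotes the Jacobian with respect to $\theta$, and $D^{-1}$ is the inverse of $D$ on series of mean zero.

Let $w=(u,v)\in\mathcal R^{2n}$ be $O(z)$, and let $F$ be $h$, $X$ or one of their derivatives in $(\theta,r)$. Define
$$F[w]=F(z,\theta+u,v)$$
by Taylor expansion in $u$ and $v$. Its entries lie in $\mathcal R$, because $z^{|k|}e^{ik\cdot\theta}\in\mathcal R$. The formal version of (1) is
$$Dw=X[w]. \tag{2}$$
Throughout, $M=I+u'$.

**Lemma 1.** *Equation (2) has a unique solution $w\in\mathcal R^{2n}$ with $w=O(z)$ and $\langle u\rangle=0$. Each $w_m$ is real valued, depends polynomially on finitely many Fourier–Taylor coefficients of $P$, and vanishes if $P=0$.*

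*Proof.* For any $w=O(z)$, write $Dw-X[w]=(E_1,E_2)$. By the chain rule,
$$M^TE_2-v'^TE_1=\nabla(h[w])+Dv-v'^T\alpha+(u'^TDv-v'^TDu).$$
The first three terms on the right are derivatives. Two integrations by parts give $\langle\partial_ju\cdot Dv\rangle=\langle Du\cdot\partial_jv\rangle$. Hence
$$\langle M^TE_2-v'^TE_1\rangle=0. \tag{3}$$

Suppose that $w_{<m}$ solves (2) modulo $z^m$, as $w_{<1}=0$ does for $m=1$. Let $(f,g)$ be the coefficient of $z^m$ in $X[w_{<m}]$. It has degree at most $m$, and equation (2) at order $m$ reads
$$Du_m=Av_m+f,\qquad Dv_m=g.$$
Apply (3) to $w_{<m}$, for which $(E_1,E_2)=-(f,g)z^m+O(z^{m+1})$. This gives $\langle g\rangle=0$. The unique solution with $\langle u_m\rangle=0$ is therefore
$$v_m=D^{-1}g-A^{-1}\langle f\rangle,\qquad u_m=D^{-1}(Av_m+f).$$
These formulas give reality and polynomial dependence. If $P=0$, then $X[0]=0$, so $w=0$. ∎

From now on $w$ is this solution. With $dX$ the Jacobian of $X$ in $(\theta,r)$, put
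$$Ly=Dy-dX[w]\,y,\qquad T=\begin{pmatrix}M\\ v'\end{pmatrix},\qquad S=M^{-1}h_{rr}[w]\,M^{-T}.$$
The matrices $M=I+O(z)$ and $\langle S\rangle=A+O(z)$ are invertible over $\mathcal R$. The next lemma recovers $y$ from $Ly$ with two applications of $D^{-1}$.

**Lemma 2.** *We have $M^Tv'=v'^TM$. If $y=(\xi,\eta)\in\mathcal R^{2n}$ satisfies $\langle\xi\rangle=0$ and $Ly=(f,g)$, then $y=Ta+(0,M^{-T}b)$, where $b=\tilde b+\langle b\rangle$ and $a=\tilde a+\langle a\rangle$ are given by*
$$\begin{aligned}
\tilde b&=D^{-1}(M^Tg-v'^Tf), &\qquad \langle b\rangle&=-\langle S\rangle^{-1}\langle S\tilde b+M^{-1}f\rangle,\\
\tilde a&=D^{-1}(Sb+M^{-1}f), & \langle a\rangle&=-\langle M\tilde a\rangle .
\end{aligned}\tag{4}$$

*Proof.* Let $J=\begin{pmatrix}0&I\\-I&0\end{pmatrix}$ and $\omega(x,y)=x^TJy$. Since $dX[w]$ is $J$ times a symmetric matrix,
$$D\,\omega(x,y)=\omega(Lx,y)+\omega(x,Ly).$$
Differentiating (2) in $\theta_j$ shows that the columns $T_j$ of $T$ satisfy $LT_j=0$. Hence
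$$D\,\omega(T_j,y)=\omega(T_j,Ly). \tag{5}$$
In particular,
$$\omega(T_i,T_j)=\partial_jv_i-\partial_iv_j+\partial_iu\cdot\partial_jv-\partial_ju\cdot\partial_iv$$
is annihilated by $D$. It therefore equals its mean, which is zero. This says that $M^Tv'=v'^TM$.

Define $a=M^{-1}\xi$ and $b=M^T\eta-v'^T\xi$. By the identity just proved, $b=M^T(\eta-v'a)$, so $y=Ta+(0,M^{-T}b)$. Since $b_j=\omega(T_j,y)$, equation (5) gives
$$Db=M^Tg-v'^Tf.$$
Since $L(Ta)=T\,Da$, the first component of $Ly$ is $f=M\,Da-h_{rr}[w]M^{-T}b$. That is,
$$Da=Sb+M^{-1}f.$$
These two equations give $\tilde b$ and $\tilde a$, and the mean of the second gives $\langle b\rangle$. Finally, $\langle Ma\rangle=\langle\xi\rangle=0$ and $\langle M\rangle=I$ give $\langle a\rangle$. ∎

## 3. The doubling inequality

For $f\in\mathcal R$, $N\ge1$ and $\rho>0$, consider the finite sum
$$\|f\|_{N,\rho}=\sum_{|k|\le m<N}|f_{m,k}|\,\rho^m .$$
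For vectors and matrices, sum over the entries. We omit $\rho$ when it is fixed. The following properties are immediate from the definition.

- **(a)** $\|fg\|_N\le\|f\|_N\|g\|_N$. If $g=O(z^N)$, then $\|fg\|_{2N}\le\|f\|_N\|g\|_{2N}$.
- **(b)** $\|\langle f\rangle\|_N\le\|f\|_N$ and $\|f'\|_N\le N\|f\|_N$. If $\langle f\rangle=0$, then $\|D^{-1}f\|_N\le\Omega(N)\|f\|_N$.
- **(c)** If $g=O(z^N)$ and $0<q\le1$, then $\|g\|_{2N,q\rho}\le q^N\|g\|_{2N,\rho}$.

Fix $R$ and $s_1$ with $s'<\log R<s_1<s$, and put $\delta_0=\frac12\min(1,\,s_1-\log R)$. The letter $C$ denotes constants that depend only on $n,H^0,s,s_1,R$.

**Lemma 3.** *Let $\rho\le R$ and $|P|_s\le\delta\le\delta_0$. If $x\in\mathcal R^{2n}$ satisfies $x=O(z)$ and $\|x\|_N\le\delta$, then*
$$\|X[x]\|_N\le C,\qquad \|h_{rr}[x]\|_N\le C,\qquad \|\langle h_{rr}[x]\rangle-A\|_N\le C\delta .$$

*Proof.* Let $F$ be an entry of $X$ or $h_{rr}$, and let $F^0$ be the same entry for $P=0$. Then
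$$F=\sum_{k\in\mathbb Z^n,\ l\in\mathbb N^n}(F^0_{kl}+zF^1_{kl})\,z^{|k|}e^{ik\cdot\theta}r^l,$$
and Cauchy's inequalities give
$$|F^0_{kl}|\le Ce^{-s_1|k|}s_1^{-|l|},\qquad |F^1_{kl}|\le C\delta\, e^{-s_1|k|}s_1^{-|l|}.$$
Write $x=(x_1,x_2)$. By (a), $\|e^{ik\cdot x_1}-1\|_N\le e^{|k|\delta}-1$ and $\|x_2^l\|_N\le\delta^{|l|}$. The function
$$\Phi(t)=\sum_{k,l}(Re^{t-s_1})^{|k|}(t/s_1)^{|l|}$$
is a product of geometric series, analytic for $|t|<2\delta_0$. Summing term by term,
$$\|F^0[0]\|_N\le C\Phi(0),\qquad \|F[x]-F^0[0]\|_N\le C\big(\Phi(\delta)-\Phi(0)\big)+C\delta R\,\Phi(\delta)\le C\delta .$$
For $P=0$, the mean of $h_{rr}[0]$ is its $k=0$ term, which is exactly $A$. The three bounds follow. ∎

Put $\nu_N(\rho)=\|w\|_{N,\rho}+\|w'\|_{N,\rho}$.

**Lemma 4.** *There are $\delta\in(0,\delta_0]$ and $C_0\ge1$ such that, whenever $|P|_s\le\delta$, $N\ge1$ and $\rho\le R$,*
$$\nu_N(\rho)\le\delta\quad\Longrightarrow\quad\|w-w_{<N}\|_{2N,\rho}\le C_0\,\Omega(2N)^2. \tag{6}$$

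*Proof.* Suppose $\nu_N(\rho)\le\delta$. The Neumann series gives $\|M^{-1}-I\|_N\le2\delta$. By Lemma 3, $\|S\|_N\le C$ and $\|\langle S\rangle-A\|_N\le C\delta$. Fix $\delta$, independently of $N$, $\rho$ and $P$, so small that this forces $\|I-A^{-1}\langle S\rangle\|_N\le\frac12$. A second Neumann series then bounds $\langle S\rangle^{-1}$. Thus
$$\|T\|_N,\quad\|M^{-1}\|_N,\quad\|S\|_N,\quad\|\langle S\rangle^{-1}\|_N\ \le\ C.$$

Let $y=w-w_{<N}$. Since $y=O(z^N)$, Taylor's formula gives $X[w_{<N}]\equiv X[w]-dX[w]\,y$ modulo $z^{2N}$. By (2),
$$Ly\equiv X[w_{<N}]-Dw_{<N}\pmod{z^{2N}}.$$
The left side is $O(z^N)$, whereas $Dw_{<N}$ contains only orders below $N$. So, modulo $z^{2N}$, the series $Ly$ consists exactly of the terms of $X[w_{<N}]$ of orders $N,\dots,2N-1$. Since $\|w_{<N}\|_{2N}=\|w\|_N\le\delta$, Lemma 3 gives
$$\|Ly\|_{2N}\le\|X[w_{<N}]\|_{2N}\le C.$$

Now apply Lemma 2 to $y$. The series $f,g,a,b$ in (4) are all $O(z^N)$. By (a), the matrices multiplying them therefore enter only through their seminorms $\|\cdot\|_N$, which we have just bounded. By (b), each $D^{-1}$ costs a factor $\Omega(2N)$. Hence
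$$\|b\|_{2N}\le C\,\Omega(2N),\qquad\|a\|_{2N}\le C\,\Omega(2N)^2,\qquad\|y\|_{2N}\le C\,\Omega(2N)^2.\qquad∎$$

## 4. Proof of the theorem

Let $N$ run through the powers of $2$, and put
$$q_N=\big(6C_0N^2\,\Omega(2N)^2\big)^{-1/N}<1 .$$
Suppose $|P|_s\le\delta$, $\rho\le R$ and $\nu_N(\rho)\le\delta$. By (6), (b) and (c),
$$\nu_{2N}(q_N\rho)\le\nu_N(\rho)+(1+2N)\,q_N^N\,C_0\,\Omega(2N)^2\le\nu_N(\rho)+\frac1{2N}. \tag{7}$$

Condition (B) says that $\prod_Nq_N>0$. Choose a power of two $N_0>1/\delta$ so large that
$$R\prod_{N\ge N_0}q_N\ge e^{s'}.$$
This choice does not depend on $P$. By Lemma 1, the finite sum $\nu_{N_0}(R)$ tends to $0$ with $|P|_s$. Choose $\varepsilon\le\delta$ so that $|P|_s<\varepsilon$ implies $\nu_{N_0}(R)\le\delta-1/N_0$.

Set $\rho_{N_0}=R$ and $\rho_{2N}=q_N\rho_N$. By (7) and induction, $\nu_N(\rho_N)\le\delta-1/N$ for all $N\ge N_0$. Since $\rho_N\ge e^{s'}$, we conclude that
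$$\sum_{|k|\le m}(1+|k|)\,|w_{m,k}|\,e^{s'm}\le\delta .$$

For $|\operatorname{Im}\theta_j|\le s'$ and $|k|\le m$, we have $|e^{ik\cdot\theta}|\le e^{s'm}$. So at $z=1$ the series $w$ and $w'$ converge absolutely and uniformly on this strip, and are bounded by $\delta\le\frac12$.

The majorant in Lemma 3 is independent of $N$. Hence the expansion of $X[w]$ also converges absolutely for $z=1$ and real $\theta$. We may therefore put $z=1$ in (2), which gives (1). As $|u'|\le\frac12$, the map $\theta\mapsto\theta+u(\theta)$ is a diffeomorphism of $\mathbb T^n$. Thus $W$ embeds the torus as a graph, which is Lagrangian because $M^Tv'=v'^TM$.

Finally, the estimates hold equally for complex-valued $P$ with $|P|_s<\varepsilon$. The increments in (7) show that the terms of order at least $N\ge N_0$ contribute at most $1/N$, uniformly in $P$. So $w|_{z=1}$ is a uniform limit of continuous polynomials in $P$ that vanish at $P=0$. It is therefore analytic in $P$ and vanishes at $P=0$. ∎

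## 5. Complements

The theorem is now proved. This section recovers the other statement of [F1, §1], Herman's normal form, together with its uniqueness. Here $\alpha$ is Diophantine, and $w=(u,v)$ denotes a real analytic function of $\theta$ rather than a formal series. "Small" refers to the supremum norm on a fixed complex neighbourhood.

### Kolmogorov's normal form

For a small solution of (1), put
$$\Gamma(\theta,r)=\big(\theta+u,\ v+M^{-T}r\big).$$
The proof that $M^Tv'=v'^TM$ in Lemma 2 applies verbatim to functions and does not use $A$. It shows that the form $(M^Tv)\cdot d\theta$ is closed. Since $\Gamma^*(r\cdot d\theta)=(r+M^Tv)\cdot d\theta$, the map $\Gamma$ is symplectic. It is exact if and only if $\langle M^Tv\rangle=0$.

Equations (1) say that the vector field of $H\circ\Gamma$ equals $(\alpha,0)$ on $r=0$. Equivalently,
$$H\circ\Gamma=\text{const}+\alpha\cdot r+O(r^2).$$

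### Uniqueness

**Proposition.** *In the setting of the theorem, if $H-H^0$ is small enough, then (1) has only one small solution with $\langle u\rangle=0$.*

*Proof.* Let $w$ and $w+y$ be two such solutions. By Taylor's formula, $Ly=B(\theta)(y,y)$ with $B(\theta)$ bilinear. By Cauchy's inequalities, $B$, $T$, $M^{-1}$ and $S$ are uniformly bounded in each $C^j(\mathbb T^n)$, and $\langle S\rangle$ is close to $A$. Formulas (4) hold for functions, with the same proof.

Fix an integer $d>\tau+n$. Fourier series give $\|D^{-1}f\|_{C^j}\le C_j\|f\|_{C^{j+d}}$. We also use the standard product inequality [H, Appendix A]
$$\|fg\|_{C^j}\le C_j\big(\|f\|_{C^0}\|g\|_{C^j}+\|f\|_{C^j}\|g\|_{C^0}\big).$$
With constants independent of $H$, $w$ and $y$, formulas (4) then give
$$\|y\|_{C^0}\le C'\|Ly\|_{C^{2d}}\le C''\|y\|_{C^{2d}}\|y\|_{C^0}.$$
By Cauchy's inequalities, $C''\|y\|_{C^{2d}}<1$ when both solutions are small. Hence $y=0$. ∎

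### Herman's normal form

**Corollary** ([F1, Theorem 2]). *Let $H^0=c+\alpha\cdot r+O(r^2)$ belong to $\mathcal H_s$, with no assumption on $A$. For $H$ close to $H^0$ there is a unique triple $(K,G,\beta)$ close to $(H^0,\mathrm{id},0)$ such that*
$$H=K\circ G+\beta\cdot r.$$
*Here $\beta\in\mathbb R^n$, $K=\mathrm{const}+\alpha\cdot r+O(r^2)$, and*
$$G(\theta,r)=\big(\varphi(\theta),\ \varphi'(\theta)^{-T}(r+\nabla\sigma(\theta))\big),$$
*where $\varphi$ is an analytic diffeomorphism of $\mathbb T^n$ fixing $0$ and $\sigma$ is an analytic function on $\mathbb T^n$. The vector $\beta$ depends analytically on $H$.*

*Proof.* Put $\Gamma=G^{-1}$, so that $\mathrm{id}+u=\varphi^{-1}$ and $M^Tv=-\nabla(\sigma\circ\varphi^{-1})$. The triples then correspond to the small $(u,v,\beta)$ that solve (1) for $H-\beta\cdot r$, with $\langle M^Tv\rangle=0$ and $u(0)=0$. Composing $W$ with a unique small translation of $\theta$ replaces the normalization $u(0)=0$ by $\langle u\rangle=0$, and conversely. We use the latter.

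We apply the familiar device of turning parameters into action variables. Choose $\alpha_*\in\mathbb R^n$ such that $(\alpha,\alpha_*)$ is Diophantine. This is possible because, for $k_*\ne0$, the inequality
$$|k\cdot\alpha+k_*\cdot\alpha_*|<\kappa(|k|+|k_*|)^{-2n-1}$$
excludes a set of $\alpha_*\in[0,1]^n$ of measure at most $2\kappa(|k|+|k_*|)^{-2n-1}$. These measures sum to less than $1$ for small $\kappa$.

For small $p\in\mathbb R^n$, consider the Hamiltonian with $2n$ degrees of freedom
$$\widehat H(\theta,\theta_*,r,r_*)=H(\theta,r)+\alpha_*\cdot r_*-r_*\cdot(r-p).$$
At $(H,p)=(H^0,0)$ it has the form required by the theorem, and its averaged Hessian $\begin{pmatrix}A&-I\\-I&0\end{pmatrix}$ is invertible for every $A$. The theorem gives a solution $(u,u_*,v,v_*)$ that is analytic in $(H,p)$ and vanishes at $(H^0,0)$.

Translations in $\theta_*$ preserve the equations, so by the proposition this solution does not depend on $\theta_*$. Its equations then say that:

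- $v_*$ is a constant $\beta$;
- $(u,v)$ solves (1) for $H-\beta\cdot r$;
- $Du_*=p-v$, and in particular $\langle v\rangle=p$.

Conversely, every small solution $(u,v,\beta)$ with $\langle u\rangle=0$ arises in this way. To see this, set $p=\langle v\rangle$ and $u_*=D^{-1}(p-v)$, which is small on a narrower strip, and apply the proposition.

It remains to solve
$$0=\langle M^Tv\rangle=p+\langle u'^Tv\rangle$$
for $p$. The last term is analytic in $(H,p)$ and vanishes to second order at $(H^0,0)$. The ordinary implicit function theorem gives a unique small solution $p=p(H)$, analytic in $H$. ∎
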